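\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1:} }{\hfill $\Box$\medskip}
\def\e{\varepsilon}
\def\Z{{\mathbb Z}}
\def\ind{{\rm ind}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Can everybody be equally critical?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a point $y$ of a closed Riemannian manifold $M$, let $Q_y^{-1}$ be the set of points with respect to which $y$ is critical. We compute, in every dimension, the homology class of the set of critical pairs, and deduce the following.

If card$Q_y^{-1}$ is independent of $y$ for a somewhere dense set of metrics, then $M$ is orientable, and either $\chi(M)=0$ or the common cardinality is generically $\chi(M)-1$. The only such surfaces are the sphere and the torus. This answers, for generic metrics, a question of Itoh, V\^\i lcu and Zamfirescu. For a given $y$, card$Q_y^{-1}$ is generically finite and odd on every manifold. If $M$ is orientable, $\chi(M)\ne0$ and every $Q_y^{-1}$ is a single point, then $M$ is a rational homology sphere. Finally, some two points of $M$ are joined by three shortest paths, unless $M$ is homeomorphic to an odd-dimensional sphere or homotopy equivalent to a real projective space. Both exceptions occur.
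\end{abstract}

{\small {\bf Math. Subj. Classification (2020):} 53C20, 53C22}

\section{Introduction}

Throughout, $M$ is a connected compact $C^\infty$ manifold without boundary, of dimension $n\ge2$ and Euler characteristic $\chi$. It carries a Riemannian metric $g$, with distance $\rho$. Shortest paths are called {\it segments}.

Following Grove and Shiohama \cite{GrS}, a point $y$ is {\it critical} with respect to $x\ne y$ if the origin of $T_yM$ lies in the convex hull of the directions of the segments from $y$ to $x$. We then call $x$ a {\it partner} of $y$, and we write $Q_y^{-1}$ for the set of all partners of $y$. The role of critical points in comparison geometry is described in \cite{Gr}.

Let $\cal G$ be the space of all Riemannian metrics on $M$, with the $C^\infty$ topology. A property is {\it generic} if it holds on an open and dense subset of $\cal G$.

B\'ar\'any, Itoh, V\^\i lcu and Zamfirescu \cite{BIVZ} discovered that every point of a surface has a partner. They also showed that an orientable surface is a sphere exactly when every point has only one. Galaz-Garc\'\i a and Guijarro \cite{GG} proved the existence of partners in all dimensions. For orientable surfaces, Itoh, V\^\i lcu and Zamfirescu \cite{IVZ} bounded card$Q_y^{-1}$ in terms of the genus and proved that it is generically odd. Their first open question asks for the surfaces on which card$Q_y^{-1}$ is the same for all $y$. Let us call such metrics {\it equicritical}.

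We study all partners of all points at once, as a subset of $M\times M$. Theorem \ref{formula} gives the homology class of this set. It follows (Theorem \ref{cover}) that if $Q_y^{-1}$ consists of $k$ points moving continuously with $y$, then
$$k\chi=\chi^2-\chi .$$

Theorem \ref{odd} extends the generic result of \cite{IVZ} to all manifolds, orientable or not. It prepares our main result, Theorem \ref{main}: equicritical metrics are nowhere dense, unless $M$ is orientable and $\chi$ is even and non-negative. For surfaces this condition is also sufficient (Corollary \ref{surf}). The question from \cite{IVZ} is thereby settled generically as regards the topological type. We do not classify the exceptional metrics.

There are two further applications. Theorem \ref{sphere} carries the recognition of the sphere from \cite{BIVZ} to higher dimensions. It is conclusive for simply connected manifolds with $\chi\neq0$ and without $2$-torsion in homology, for instance for all simply connected $4$-manifolds. It says nothing when $\chi=0$.

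Theorem \ref{two} concerns the number of segments between two points, a subject going back to Steinhaus; see \S A35 in \cite{CFG}, and \cite{Z} for convex surfaces. It determines, in every dimension, the homotopy types of the manifolds on which this number can stay below three.

\section{Preliminaries}

Let $S_y$ be the unit sphere of $T_yM$. For $x\neq y$, let $\Lambda(x,y)\subset S_y$ be the set of initial directions of the segments from $y$ to $x$. Put
$$Z=\{(x,y): x\in Q_y^{-1}\}.$$
The diagonal of $M\times M$ is $\Delta$, and the projections are $\pi_1(x,y)=x$, $\pi_2(x,y)=y$.

Limits of segments are segments, so $\Lambda(x,y)$ is upper semi-continuous in $x$, $y$ and $g$. The injectivity radius is locally bounded from below on $\cal G$. Hence $Z$ is compact, and $Q_y^{-1}$ is upper semi-continuous in $y$ and $g$.

A partner of $y$ is joined to $y$ by at least two segments, so it is the cut point along each of them. Thus the sets $\Lambda(x,y)$, for $x\in Q_y^{-1}$, are pairwise disjoint.

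\begin{lm}\label{V}
There is a continuous field $V(x,y)\in T_yM$ on $M\times M$ which equals $\exp_y^{-1}x$ near $\Delta$, vanishes on $Z$, and satisfies $\la V(x,y),v\ra>0$ for all $v\in\Lambda(x,y)$ whenever $(x,y)\notin\Delta\cup Z$.
\end{lm}

\begin{proof}
Off $\Delta\cup Z$ the inequality can be satisfied at each point, and so locally, by semi-continuity. The condition is convex, and $\exp_y^{-1}x$ fulfils it near $\Delta$. Patch with a partition of unity, and multiply by a positive function which equals $1$ near $\Delta$ and makes the field tend to $0$ at $Z$.
\end{proof}

The {\it index} $\ind(x,y)$ of an isolated partner $x$ of $y$ is the local degree at $x$ of $V(\cdot,y):M\to T_yM$. It changes sign if the orientation of one of the spaces $T_xM$, $T_yM$ is reversed. By convexity, it does not depend on the choice of $V$.

Suppose that $x$ is joined to $y$ by exactly $m+1$ segments, and is conjugate to $y$ along none of them. They continue to geodesics from $y$ to the points $z$ near $x$, with smooth lengths $u_i(z)$ and initial directions $v_i(z)$, $0\le i\le m$. For $b$ in the open standard $m$-simplex, put
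$$G(z,b)=\Big(u_1-u_0,\dots,u_m-u_0,\ \sum b_iv_i\Big)\in{\mathbb R}^m\times T_yM .$$
We call $x$ a {\it regular partner} of $y$ if $G$ has a non-degenerate zero $(x,a)$. The vectors $v_i(x)$ are then affinely independent.

Suppose that $G(x,a)=0$, and that both the $v_i$ and the $du_i$ are affinely independent at $x$. Let $K\subset T_xM$ be the subspace on which all $du_i$ agree, and $L$ the linear span of the $v_i(x)$. Then $x$ is regular if and only if
\begin{equation}\label{B}
\sum a_i\,dv_i:K\to T_yM/L
\end{equation}
is bijective. Both spaces have dimension $n-m$.

\begin{lm}\label{reg}
A regular partner $x$ of $y$ has index $\pm1$. It has arbitrarily small neighbourhoods $W$ such that, for $(g',y')$ close to $(g,y)$, $W$ contains exactly one partner of $y'$, and that partner is regular.
\end{lm}

\begin{proof}
If $W$ is a small ball and $(g',y')$ is close to $(g,y)$, every segment from $y'$ to $W$ is one of the $m+1$ continued geodesics. A convex combination of their directions can vanish only if its coefficients are close to $a$, hence positive. So the partners in $W$ correspond to the zeros of the perturbed $G$ near $(x,a)$, and the implicit function theorem gives the second assertion.

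For $\e>0$, put
\begin{equation}\label{Ve}
V_\e=\sum e^{-u_i/\e}v_i\Big/\sum e^{-u_i/\e}.
\end{equation}
If $\e\to0$ and $z'\to z$, all limits of $V_\e(z')$ lie in the convex hull of $\Lambda(z,y)$. So, for small $\e$, we have $\la V_\e,V(\cdot,y)\ra>0$ on $\partial W$, and the degree of $V_\e$ on $W$ is $\ind(x,y)$. For the same reason the zeros of $V_\e$ tend to $x$, with weights tending to $a$. They correspond to the solutions near $(x,a)$ of
$$G(z,b)+\e\big(\log(b_1/b_0),\dots,\log(b_m/b_0),0\big)=0 .$$
For small $\e$ there is exactly one such solution, and it is non-degenerate.
\end{proof}

\section{A general formula}

Galaz-Garc\'\i a and Guijarro \cite{GG} used an Euler class over one slice $M\times\{y\}$. We apply their idea to the whole product.

Let $o$ be the orientation local system of $M$, and $o_j=\pi_j^*o$. The Euler class $e\in H^n(M;o)=\Z$ is $\chi$ times the generator. Evaluation on fundamental classes is written as an integral. A reader interested only in orientable manifolds may ignore the local systems.

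The field $V$ is a section of $\pi_2^*TM$ whose zero set is the disjoint union of the compact sets $\Delta$ and $Z$. The pull-back by $V$ of the Thom class therefore splits into two classes
$$e_C\in H^n(M\times M,\,M\times M\setminus C;\,o_2),\qquad C=\Delta,\ Z .$$
Their images in $H^n(M\times M;o_2)$ add up to $\pi_2^*e$.

Let $R$ be $\Z$ or $\Z/q$, and let $U$ be a neighbourhood of $Z$. For $\alpha\in H^n(U;o_1\otimes R)$, define
$$I(\alpha)=\int e_Z\cup\alpha\in R .$$
This does not change when $U$ is made smaller.

\begin{thm}\label{formula}
For every metric and every $\alpha\in H^n(M\times M;o_1\otimes R)$,
$$I(\alpha)=\chi\int_{M\times\{y\}}\alpha-\int_\Delta\alpha .$$
In particular, $I(\pi_1^*e)=\chi^2-\chi$.
\end{thm}

\begin{proof}
Near $\Delta$ we have $V=\exp_y^{-1}x$. So $e_\Delta$ is the Thom class of $\Delta$, and $\int e_\Delta\cup\alpha=\int_\Delta\alpha$. Moreover, $\int\pi_2^*e\cup\alpha=\chi\int_{M\times\{y\}}\alpha$; no sign appears, because $\chi=0$ for odd $n$. Subtract.
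\end{proof}

\begin{thm}\label{cover}
If $Q_y^{-1}$ consists of $k<\infty$ points for every $y$, and depends continuously on $y$, then $\chi=0$ or $k=\chi-1$.
\end{thm}

Flat tori illustrate the first case. In a product of $j$ round even-dimensional spheres, $k=2^j-1$ and $\chi=2^j$.

\medskip

\begin{proof}
The map $\pi_2:Z\to M$ is a $k$-sheeted covering, so $Z$ is a closed topological manifold with orientation system $o_2$. The map $(x,y,\xi)\mapsto(\exp_x\xi,y)$ identifies a small disc bundle in $\pi_1^*TM|_Z$ with a neighbourhood of $Z$. Let $\theta$ be its Thom class.

By the Thom isomorphism, $e_Z=\theta\cup\mu$ for some $\mu\in H^0(Z;o_1\otimes o_2)$. Restricting this equality to $Z$ gives $\pi_2^*e=\mu\cup\pi_1^*e$ there. Hence
$$\chi^2-\chi=I(\pi_1^*e)=\int_Z\mu\cup\pi_1^*e=\int_Z\pi_2^*e=k\chi .$$
\end{proof}

\section{A generic result}

We change the metric only near $y$, by prescribing the geodesics which leave a small ball. This device is due to Weinstein \cite{W} and to Gluck and Singer \cite{GS}.

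Fix $g$, $y$, and $r>0$ with $4r$ less than the injectivity radius. For $v\in S_y$, put
$$\sigma(v)=\exp_y(rv),\qquad F_x(v)=\rho(\sigma(v),x).$$
For a $C^\infty$-small function $\varphi$ on $S_y$, let $\gamma_v^\varphi$ be the unit speed $g$-geodesic which passes outwards through $\sigma(v)$ at time $r+\varphi(v)$, with $\la\dot\gamma_v^\varphi,d\sigma(\cdot)\ra=d\varphi_v$. By the first variation formula, if $v$ minimizes $F_x+\varphi$ and $\rho(x,y)\ge2r$, the segment from $\sigma(v)$ to $x$ is part of $\gamma_v^\varphi$.

\begin{lm}\label{pert}
For all $\varphi:S_y\to{\mathbb R}$ and $\Phi:S_y\to S_y$ which are $C^\infty$-close to $0$ and to the identity, there is a metric $g^{\varphi,\Phi}$ with the following properties.

i) It equals $g$ outside the shell $2r\le\rho(y,\cdot)\le3r$, and tends to $g$ as $(\varphi,\Phi)\to(0,{\rm id})$.

ii) If $\rho(x,y)\le3r$, it has only one segment from $y$ to $x$.

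iii) If $\rho(x,y)>3r$, its segments from $y$ to $x$ correspond bijectively to the absolute minima $v$ of $F_x+\varphi$. The segment belonging to $v$ starts in the direction $\Phi(v)$, and coincides with $\gamma_v^\varphi$ after crossing the shell.
\end{lm}

\begin{proof}
Let $(t,v)$ be polar coordinates about $y$, and put $h(x)=r+\min(F_x+\varphi)$. For $2r\le t\le4r$ and $\varphi=0$ the minimum is unique and non-degenerate. So, for small $\varphi$, it is attained there at a single point $\nu(x)$, and $(h,\nu)$ is smooth and close to $(t,v)$. We have $|\nabla h|=1$, and $\nu$ is constant along the gradient lines of $h$.

Interpolate linearly with a cut-off function of $t$, normalizing the second component. This gives new coordinates $(t',v')$ on $0<t\le4r$, equal to $(t,v)$ for $t\le2r$ and to $(h,\Phi\circ\nu)$ for $t\ge3r$. Define $g^{\varphi,\Phi}$ to agree with $g$ on the levels of $t'$, and to have $\partial/\partial t'$ as their unit normal. Extended by $g$, it satisfies (i).

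Extend $t'$ by $h$ to the rest of $M$. For the new metric this function is $1$-Lipschitz. It grows at unit speed along the coordinate rays and along the paths described in (iii). So it is the distance from $y$, and these paths are segments.

Conversely, $t'$ grows at unit speed along any segment from $y$. Such a segment therefore follows a ray $v'=\Phi(v)$ inside $t\le4r$, and cannot return to this ball after leaving it. If it ends at $x$ with $\rho(x,y)>3r$, then $h(x)\ge r+\varphi(v)+F_x(v)$, so $v$ is a minimum.
\end{proof}

The end-point $x=\gamma_v^\varphi(\tau)$ of such a segment is not conjugate to $y$ exactly when $w\mapsto\gamma_w^\varphi(\tau)$ is an immersion at $v$. Equivalently, the minimum $v$ is non-degenerate.

\begin{lm}\label{make}
Let $x_1,\dots,x_k$ be partners of $y$. There are metrics arbitrarily close to $g$ for which all of them are regular partners of $y$.
\end{lm}

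\begin{proof}
The compact sets $\Lambda(x_j,y)$ are disjoint, and we choose $\varphi$ and $\Phi$ independently near each of them. So consider one partner $x$. Take a minimal subset $v_0,\dots,v_m$ of $\Lambda(x,y)$ with $0$ in its convex hull. It is affinely independent, $1\le m\le n$, and $\sum a_iv_i=0$ with all $a_i>0$.

First choose a small $\varphi\ge0$ which vanishes at the $v_i$ with positive definite Hessian, and is positive on the rest of $\Lambda(x,y)$. Then the $v_i$ are the only minima of $F_x+\varphi$, and they are non-degenerate.

The point $\sigma(v_i)$ is interior to a segment ending at $x$, which is transverse to $\sigma(S_y)$. So, near $v_i$, the direction in which the segment from $\sigma(v)$ arrives at $x$ depends diffeomorphically on $v$. Choose $v_i'$ very close to $v_i$ whose arrival directions $w_i$ are affinely independent. Adjust slightly the $1$-jet of $\varphi$ at the $v_i'$, so that these become the minima of $F_x+\varphi$. Choose $\Phi$ with $\Phi(v_i')=v_i$. Then $x$ is again a partner of $y$, and the $du_i=\la w_i,\cdot\ra$ are affinely independent.

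Let $\nu_i(z)$ be the local minimum of $F_z+\varphi$ near $v_i'$. The map (\ref{B}) is $\sum a_i\,d\Phi_{v_i'}\circ d\nu_i$. The kernel of $d\nu_i$ is ${\mathbb R}w_i$. These kernels have a common non-zero vector only if $w_1=-w_0$, and then that vector is not in $K$. So $(d\nu_0,\dots,d\nu_m)$ is injective on $K$. Also, each $v_i^\perp$ projects onto $T_yM/L$. Hence every linear map $K\to T_yM/L$ arises for suitable linear maps $d\Phi_{v_i'}$. The determinant of (\ref{B}) is thus a non-zero polynomial in these maps, and a small change of $\Phi$ makes it non-zero.
\end{proof}

The next proof uses transversality in the manner of Buchner \cite{Bu}. See \cite{ACD} for a related result about submanifolds of Euclidean space.

\begin{thm}\label{odd}
Let $y$ be a point of any manifold $M$. For a generic metric, $y$ has finitely many partners, all of them are regular, and their number is odd.
\end{thm}

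\begin{proof}
Suppose that all partners of $y$ are regular. By Lemma \ref{reg} and compactness their number is finite, and by semi-continuity the property is open in $\cal G$. The local degrees of $V(\cdot,y):M\to T_yM$ have an even sum. The point $y$ and each of its partners contribute $\pm1$, so the number of partners is odd. It remains to prove density.

Let $P$ be a small ball in the space of pairs of polynomial maps $\varphi:T_yM\to{\mathbb R}$, $\psi:T_yM\to T_yM$ of degree at most $N$. Put $\Phi(v)=(v+\psi(v))/|v+\psi(v)|$. Take $N$ so large that the $2$-jets at any $n+2$ distinct points of $S_y$ can be varied independently. For $1\le m\le n$ and $j\in\{m,m+1\}$, consider the system
\begin{equation}\label{sys}
\gamma^\varphi_{v_i}(\tau)=x\quad(0\le i\le j),\qquad\sum_{i=0}^ma_i\Phi(v_i)=0 .
\end{equation}
The unknowns are $x$, $\tau$, distinct $v_0,\dots,v_j\in S_y$, and $a$ in the open $m$-simplex. The number of unknowns minus the number of equations is $m-j$.

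When the parameter in $P$ varies too, the system is transverse. Indeed, for fixed $\tau$, the map sending the $1$-jet $(v,\varphi(v),d\varphi_v)$ to $\dot\gamma_v^\varphi(\tau)$ is a local diffeomorphism into the unit tangent bundle. So the points $\gamma^\varphi_{v_i}(\tau)$ can be moved freely and independently. Variations of the $\Phi(v_i)$ move the last sum in all directions, unless these vectors are collinear. In that case both signs occur, and a variation of $a$ supplies the missing direction.

With the $1$-jet at $v_i$ fixed, the Hessian of $\varphi$ parametrizes an open set of Lagrangian spaces of normal Jacobi fields along $\gamma_{v_i}^\varphi$. The map $w\mapsto\gamma_w^\varphi(\tau)$ fails to be an immersion at $v_i$ exactly when this space meets non-trivially the space of fields vanishing at $\tau$. This condition on the Hessian defines finitely many submanifolds of positive codimension, depending smoothly on the $1$-jet and on $\tau$.

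By Sard's theorem, for almost every parameter in $P$ the system has no solution with $j=m+1$. Moreover, at every solution with $j=m$ it is non-degenerate, and all the above maps are immersions.

Take such a parameter, and a partner $x$ of $y$ for $g^{\varphi,\Phi}$. By Carath\'eodory's theorem, some $m+1\le n+1$ segments give a solution with $j=m$. There is no further segment from $y$ to $x$, and $x$ is not conjugate to $y$ along any of them. Near the solution, the $i$-th equation in (\ref{sys}) expresses $v_i$ as a function of $x$ and says that $\tau=u_i(x)$. Eliminating $\tau$ and the $v_i$ turns (\ref{sys}) into $G=0$. So $x$ is regular.
\end{proof}

\section{Equicritical metrics}

A constant number of partners does not by itself give the continuity needed in Theorem \ref{cover}, because two partners could disappear just as two others are born. We show that this cannot happen generically.

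\begin{thm}\label{main}
Suppose that the equicritical metrics are dense in a non-empty open set ${\cal U}\subset{\cal G}$. Then $M$ is orientable, and $\chi$ is even and non-negative. If $\chi\ne0$, every equicritical metric in a dense open subset of $\cal U$ satisfies ${\rm card}Q_y^{-1}=\chi-1$.
\end{thm}

\begin{proof}
Fix $y_0\in M$. By Theorem \ref{odd} and Lemma \ref{reg}, card$Q_{y_0}^{-1}$ is finite, odd and locally constant on a dense open subset of $\cal U$. So we may assume that it equals an odd number $k$ throughout $\cal U$.

\medskip

{\it Step 1. For every equicritical $g\in{\cal U}$, the map $\pi_2:Z\to M$ is a covering.}

Note first that if all partners of a point $y$ are regular for some metric in $\cal U$, then there are $k$ of them. Indeed, their number does not change when we pass to a nearby equicritical metric.

Let now $x_1,\dots,x_k$ be the partners for $g$ of an arbitrary point $y$. Surround them by small disjoint balls $W_i$. By Lemma \ref{make}, Theorem \ref{odd} and Lemma \ref{reg}, there is a metric $g'$ arbitrarily close to $g$ for which all partners of $y$ are regular and each $W_i$ contains at least one. There are $k$ of them, so each $W_i$ contains exactly one, of index $\pm1$.

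By semi-continuity, on $\partial W_i$ the field $V(\cdot,y)$ of $g$ satisfies the inequality of Lemma \ref{V} for $g'$ as well. Hence $\ind(x_i,y)=\pm1$ for $g$. Therefore every $y'$ near $y$ has a partner in each $W_i$, and it has only $k$ partners. This proves Step 1.

Theorem \ref{cover} now gives $\chi=0$ or $\chi=k+1$. It remains to prove orientability. Assume that $M$ is not orientable.

\medskip

{\it Step 2. There is an equicritical metric in $\cal U$ with an orientation-reversing closed geodesic $\gamma$, of length $2\ell$, such that all arcs of $\gamma$ of length $\ell$ are segments, and $\gamma(\ell)$ is a regular partner of $\gamma(0)$, joined to it by exactly two segments.}

Take any $g\in{\cal U}$ and a shortest orientation-reversing closed curve $\gamma$. Its arcs of at most half its length are segments. Otherwise a shortcut, together with one of the two arcs between its ends, would form a shorter orientation-reversing curve.

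Multiply $g$ by $1+\eta$, where $\eta\ge0$ is small, vanishes exactly on $\gamma$, and has positive definite normal Hessian there. Now $\gamma$ is the unique shortest orientation-reversing closed curve, and it is a non-degenerate closed geodesic. Its halves are the only segments from $y=\gamma(0)$ to $x=\gamma(\ell)$, and their ends are not conjugate.

Apply Lemma \ref{pert} with $\varphi=0$ and with $\Phi$ fixing $\pm\dot\gamma(0)$. Let the differential of $\Phi$ be $(1+s)\,{\rm id}$ at $\dot\gamma(0)$ and ${\rm id}$ at $-\dot\gamma(0)$. The two rays in these directions remain coordinate rays, so $\gamma$ remains a closed geodesic. By uniqueness and non-degeneracy, it is still the unique shortest orientation-reversing one if the perturbation is small. The map (\ref{B}) becomes $\frac12((1+s)dv_0+dv_1)$. As $dv_0$ is invertible on $K$, this map is invertible for small $s\ne0$. So $x$ is regular.

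For nearby metrics, every shortest orientation-reversing closed geodesic is close to $\gamma$, and has the required properties by Lemma \ref{reg}. Some of these metrics are equicritical.

\medskip

{\it Step 3.}
For such a metric, regard $u_0$ and $u_1$ as functions of both end-points. The field (\ref{Ve}) vanishes at $x$. For $\xi\in T_xM$ and $\zeta\in T_yM$, the first variation formula gives
$$\la dV_\e(\xi),\zeta\ra=-\frac1\e\la\dot\gamma(\ell),\xi\ra\la\dot\gamma(0),\zeta\ra-\frac12\,\partial_\xi\partial_\zeta(u_0+u_1).$$
The right side is unchanged when $(x,\xi)$ and $(y,\zeta)$ exchange roles. So $y$ is a regular partner of $x$, the two differentials are adjoint, and
$$\ind(x,y)=\ind(y,x)=\pm1$$
for any fixed orientations of $T_xM$ and $T_yM$.

Transport an orientation along $\gamma:{\mathbb R}\to M$. For every $s$, the point $\gamma(s+\ell)$ is a partner of $\gamma(s)$. By Step 1, its index with respect to the transported orientations is independent of $s$. At $s=0$ it is $\ind(x,y)$. At $s=\ell$ it is $-\ind(y,x)$, because the orientation at $\gamma(2\ell)=y$ has been reversed. This contradiction ends the proof.
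\end{proof}

\begin{co}\label{surf}
On the $2$-sphere and on the $2$-torus, the equicritical metrics have non-empty interior. On every other closed surface they are nowhere dense.
\end{co}

\begin{proof}
The second statement follows from Theorem \ref{main}. On the sphere all metrics are equicritical \cite{BIVZ}.

On the flat torus obtained from a regular hexagon, every point has five partners: three midpoints of edges and two vertices of its cut locus. They are regular, because (\ref{B}) is a positive multiple of the identity at the midpoints, while $K=0$ at the vertices. By Lemma \ref{reg} and compactness, every point has five partners for all nearby metrics.
\end{proof}

\section{Applications}

Below we use the topological Poincar\'e conjecture, proved by Smale, Freedman and Perelman: a closed manifold homotopy equivalent to $S^n$ is homeomorphic to it.

Call a set {\it convex} if any two of its points are joined by a unique segment of $M$, and this segment lies in the set. Small balls are convex, so the next result applies in particular when every point has only one partner.

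\begin{thm}\label{sphere}
Let $M$ be orientable with $\chi\ne0$, and suppose that each $Q_y^{-1}$ lies in some open convex set. Then $2H_j(M;\Z)=0$ for $0<j<n$. If, moreover, $M$ is simply connected and its homology has no $2$-torsion, then $M$ is homeomorphic to $S^n$.
\end{thm}

\begin{proof}
By semi-continuity and compactness, there is an $\e>0$ such that the partners of all points of any ball of radius $2\e$ lie in one open convex set. Cover $M$ by finitely many open balls of radius $\e$, with centres $y_i$. Choose a partner $x_i$ of each $y_i$; it exists by \cite{GG}.

Give $x_i$ the weight $t_i=\max\{0,\e-\rho(y,y_i)\}$. Start at the first $x_i$ of positive weight, and move towards each later $x_j$ in turn by the fraction $t_j/(t_1+\dots+t_j)$ of the segment. The final point $f(y)$ depends continuously on $y$. For $(x,y)$ in a neighbourhood $U$ of $Z$, the points $x$ and $f(y)$ lie in a common convex set. So the inclusion $U\to M\times M$ is homotopic to $(x,y)\mapsto(f(y),y)$.

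Theorem \ref{formula} gives $I(\pi_2^*\beta)=-\int_M\beta$ for $\beta\in H^n(M;R)$. Applying it once more, we get
$$\int_M(f,{\rm id})^*\alpha=\int_\Delta\alpha-\chi\int_{M\times\{y\}}\alpha$$
for all $\alpha\in H^n(M\times M;R)$. Taking $\alpha=\pi_1^*\beta$ and $R=\Z$ yields $\deg f=1-\chi$.

Now let $R=\Z/q$, $0<j<n$, $a\in H^j(M;R)$ and $b\in H^{n-j}(M;R)$. Taking $\alpha=\pi_1^*a\cup\pi_2^*b$ yields $\int f^*a\cup b=\int a\cup b$. By Poincar\'e duality, $f^*$ is the identity in all these degrees. Hence
$$\int a\cup b=\int f^*(a\cup b)=(1-\chi)\int a\cup b ,$$
and $\chi a=0$ by duality again. This holds for all $q$, so $\chi$ annihilates $H_j(M;\Z)$. Thus $M$ is a rational homology sphere, and $\chi=2$. Under the additional hypotheses $M$ is a homotopy sphere.
\end{proof}

We turn to the number of segments.

\begin{co}\label{three}
If $\chi\notin\{0,1\}$, then for every metric some point is joined to one of its partners by at least three segments.
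\end{co}

\begin{proof}
Otherwise each pair $(x,y)\in Z$ is joined by exactly two segments. Their directions at $y$ are opposite, so they cannot merge in a limit. Hence they depend continuously on $(x,y)$, as an unordered pair.

The difference of their directions at $x$ spans a line subbundle of $\pi_1^*TM$ over $Z$, which extends to a neighbourhood of $Z$. Reflection along this line reverses the orientation of the fibres, so $2\pi_1^*e=0$ on that neighbourhood. By Theorem \ref{formula}, $\chi^2-\chi=0$.
\end{proof}

\begin{thm}\label{two}
Suppose that any two points of $M$ are joined by at most two segments. Then $M$ is homeomorphic to a sphere of odd dimension, or homotopy equivalent to ${\mathbb R}P^n$. Conversely, all odd-dimensional spheres and all real projective spaces carry such metrics.
\end{thm}

\begin{proof}
Fix $y$. Let $C$ be its cut locus, and $c:S_y\to C$ the continuous map sending a direction to its cut point. The fibres of $c$ are the sets $\Lambda(x,y)$, $x\in C$. Let $\iota:S_y\to S_y$ exchange the points of each two-point fibre and fix all other points.

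\medskip

{\it Step 1. The involution $\iota$ is continuous.}

If $v_j\to v$, every limit of $\iota(v_j)$ lies in the fibre of $v$. So only a fibre $\{v,v'\}$ with $v\ne v'$ needs attention. Let $x=c(v)$, and let $w\neq w'$ be the directions in which the two segments arrive at $x$.

Take small disjoint closed caps $N$, $N'$ about $v$, $v'$, and put $u(z)=\min_NF_z$, $u'(z)=\min_{N'}F_z$. Near $x$ we have $\rho(y,\cdot)=r+\min\{u,u'\}$. The functions $u$ and $u'$ are minima of smooth functions whose gradients are close to $w$ and $w'$, respectively. So $u-u'$ is strictly increasing along the flow lines of a vector field extending $w-w'$. Its zero set $D$ is therefore, near $x$, a topological $(n-1)$-manifold.

Each $z\in D$ is reached by a segment with direction in $N$ and by one with direction in $N'$, hence by exactly one of each kind. The resulting map $D\to N$ is continuous. It is injective, having $c$ as a left inverse. By invariance of domain, its image is a neighbourhood of $v$. As $\iota$ maps this image into $N'$, it is continuous at $v$.

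\medskip

{\it Step 2. The topology of $M$.}

The manifold $M$ is obtained from a closed ball by identifying boundary points under $\iota$. In particular, $\iota\ne{\rm id}$. Also, $C=S_y/\iota$ is a deformation retract of $M\setminus\{y\}$.

If $\iota$ has no fixed point, two balls glued along $\iota$ form a topological sphere which covers $M$ twice. The quotient of $S^n$ by a free involution is homotopy equivalent to ${\mathbb R}P^n$.

Suppose that the fixed set $E$ of $\iota$ is not empty. If $n=2$, then $\iota$ is conjugate to a reflection and $M$ is a sphere. Let $n\ge3$. The quotient of a simply connected manifold by an involution with a fixed point is simply connected \cite{Ar}. So $C$ and $M$ are simply connected, and by duality $H^j(C)=0$ for $j\ge n-1$, with any coefficients.

We use \v Cech cohomology and two standard facts (\cite{Br}, Chapter III). Over a field of characteristic different from $2$, the cohomology of $S_y/\iota$ is the invariant part of that of $S_y$. So $C$ is acyclic over such fields. By Smith's theorem, $E$ has the mod $2$ cohomology of a sphere.

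From now on take coefficients $\Z/2$, and put $A^j=H_c^j(C\setminus E)$. As $C\setminus E$ is a non-empty $(n-1)$-manifold, $A^{n-1}\ne0$. The exact sequence
$$H^{n-2}(E)\to A^{n-1}\to H^{n-1}(C)=0$$
shows that $E$ is a cohomology $(n-2)$-sphere. Hence $H_c^j(S_y\setminus E)=0$ for $j\le n-2$. The Gysin sequence $A^{j-1}\to A^j\to H^j_c(S_y\setminus E)$ of the double cover gives, by induction, $A^j=0$ for $j\le n-2$. So, for $j\le n-3$, the group $\tilde H^j(C)$ embeds in $\tilde H^j(E)=0$. Finally, $H^{n-2}(C)=0$ because $C$ has Euler characteristic $1$.

Thus $M\setminus\{y\}$ is acyclic, and $M$ is a homotopy sphere. By Corollary \ref{three}, $\chi\ne2$, so $n$ is odd.

\medskip

{\it Step 3. Examples.}

The round ${\mathbb R}P^n$ has the required property. On the unit sphere of ${\mathbb C}\times{\mathbb C}^m$, take the Berger metric in which the Hopf circles are shortened by the factor $(1+\kappa)^{-1/2}$, with $\kappa>0$. Cut loci of Berger spheres were studied by Sakai \cite{Sa}; we check directly what we need.

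The metric is homogeneous. The geodesics from $y=(1,0)$ are
$$s\mapsto e^{i\kappa as}(\cos s+ia\sin s,\ w\sin s),\qquad a\in{\mathbb R},\quad a^2+|w|^2=1,$$
and their speed is $(1+\kappa a^2)^{1/2}$. Let $z$ be the first coordinate. For $a>0$, $\arg z$ increases and reaches $\pi$ at some $s<\pi$. There the geodesic meets the one with parameters $(-a,e^{2i\kappa as}w)$, which has the same length. So segments with $a>0$ satisfy $0<\arg z\le\pi$, and symmetrically for $a<0$. All segments have $s<\pi$; for $a=0$ this holds because $\rho(y,-y)<\pi$.

Fix the end-point, and put $\lambda=|z|$. If $\lambda=1$ then $w=0$, and there are at most two segments. If $\lambda=0$ there is one. Otherwise write $\cos s+ia\sin s=\lambda e^{i\alpha}$, with $-\pi<\alpha\le\pi$. The number $\alpha$ determines $s$ and $a$, and then the end-point determines $w$. We have
$$\arg z=T(\alpha):=\alpha+\kappa\lambda\,\frac s{\sin s}\,\sin\alpha,\qquad s=\arccos(\lambda\cos\alpha).$$
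For $0<\alpha<\pi$, the inequality $T(\alpha)\le\pi$ means
\begin{equation}\label{ber}
\kappa\lambda\,\frac s{\sin s}\le\frac{\pi-\alpha}{\sin\alpha}.
\end{equation}
The left side increases with $\alpha$ and the right side decreases, so (\ref{ber}) holds on an initial interval. There $T'>0$. This is clear for $\alpha\le\pi/2$, and for $\alpha>\pi/2$ it follows from $T'\ge1-(\pi-\alpha)\cot(\pi-\alpha)$.

By continuity of the cut time, a segment can have $\alpha=\pi$ only if (\ref{ber}) holds in the limit $\alpha\to\pi$. In that case $T<\pi$ on $(0,\pi)$. Since $T$ is odd, the end-point always determines $\alpha$ up to sign, and there are at most two segments.
\end{proof}

\section{Open questions}

Three problems remain beyond our method.

\begin{enumerate}
\item Suppose that every point of $M$ has exactly one partner. Must $M$ be homeomorphic to a sphere? Theorem \ref{formula} gives no obstruction when $\chi=0$, so the question is open already in dimension $3$.

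\item Is there an equicritical metric on a surface with $\chi<0$? If its number of partners is finite, then by Theorem \ref{cover} they cannot move continuously.

\item Which exotic odd-dimensional spheres, and which fake real projective spaces, carry a metric with at most two segments between any two points?
\end{enumerate}

\end{document}
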